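\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Lang}{\mathcal L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Computing Automorphism Groups of Substitution Shifts\\ by Counting Block Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Coven, Quas and Yassawi that the
automorphism group of an infinite shift generated by a primitive
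constant-length substitution can be computed. A counting argument reduces
the problem to three-block maps, and the automorphisms are then found by
pruning a finite graph. We do not use the maximal equicontinuous factor,
the recognizability theorem, or any decision procedure from logic. Finally
we give an equally self-contained proof that the set of conjugacies between
two such shifts can be computed.
\end{abstract}

\section{Introduction}

In this article we reprove the two main results of Coven, Quas and Yassawi
\cite[Theorems 3.22 and 3.27]{CQY}. For infinite shifts generated by
primitive constant-length substitutions, these give an algorithm that
computes $\Aut(X,\sigma)$, and an algorithm that decides conjugacy and finds
all conjugacies. They appear below, under the same hypotheses, as Theorems
\ref{thm:aut} and \ref{thm:conj}. Terms are defined in Sections
\ref{sec:minimal} and \ref{sec:constant}.

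The proof in \cite{CQY} first passes to an injective substitution of height
one. An automorphism then induces a translation of the $r$-adic integers,
and a sofic description of the exceptional fibres shows that this
translation is a rational number with bounded denominator. Recognizability
converts this into a bound on the radius, and a commutation relation is
tested for each possible translation.

Shorter routes are known. Following work of Host and Parreau \cite{HP}, Salo
and T\"orm\"a \cite[Section 3]{ST} replace a map $\Phi$ by
$\theta^{-1}\sigma^k\Phi\theta$, and observe that this operation shrinks
large radii and is injective modulo the shift. Coven, Dekking and Keane
\cite{CDK}, building on \cite{CDKL}, show that a factor map onto the shift
of an injective substitution can be replaced by a three-block map, and they
test candidates with a decision procedure for automatic sequences. Durand
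and Leroy \cite{DL} solve the problem for all minimal substitution shifts.
For constant length \cite[Section 8]{DL}, they combine a radius bound with a
test based on first-order logic, which goes back to Fagnot \cite{Fagnot}.
We also mention the radius-one bound in \cite{BKY}, and the multidimensional
results of \cite{CL}. All of these arguments rest on recognizability, that
is, on the uniqueness of the cutting of a point into substituted blocks
\cite{Mosse}. In \cite[Section 3]{ST} it is derived, for injective
substitutions, from Moss\'e's theorem on bounded powers.

The brief Section \ref{sec:minimal} concerns minimal shifts in general. In
Section \ref{sec:constant} we use the operation of Salo and T\"orm\"a, and
their observation about injectivity. Our simplification is that a cutting
only needs to \emph{exist}. Any choice of cuttings turns $N$ inequivalent
factor maps into $N$ inequivalent three-block maps, and this alone bounds
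the radius (Proposition \ref{prop:count}). The same count then shows that
the choice did not matter. This replaces recognizability in the reduction to
injective substitutions, a reduction due to Blanchard, Durand and Maass
\cite{BDM} which we prove in Lemma \ref{lem:injective}. The same operation
also tells us which three-block maps are factor maps: they are the ones to
which it can be applied indefinitely (Proposition \ref{prop:graph}). This
test is a variant of the commutation relation in
\cite[Proposition 3.21]{CQY}, but needs no information about translations.

To compare substitutions of different lengths in Section
\ref{subsec:conj}, we need a dynamical form of Cobham's theorem \cite{CDL}.
We prove it with an idea of Krebs \cite{Krebs}. The only facts that we quote
are the Curtis--Hedlund--Lyndon theorem and the basic properties of
primitive substitutions stated in Section \ref{subsec:background}. We
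neither use nor reprove the results of \cite{CQY} on denominators and on
cyclic automorphism groups, and we do not consider running times.

\section{Automorphisms of minimal shifts}\label{sec:minimal}

\subsection{Notation}

Let $\A$ and $\B$ be finite alphabets, and let $X\subset\A^\Z$ and
$Y\subset\B^\Z$ be minimal shifts, with shift map $(\sigma x)_i=x_{i+1}$.
We write $\Lang_n(X)$ for the set of words of length $n$ that occur in $X$.
By minimality, each of them occurs in every point of $X$. If $X$ is
infinite, it has no periodic points.

A \emph{block map} is a continuous map $\Phi\colon X\to\B^\Z$ that commutes
with $\sigma$. By the Curtis--Hedlund--Lyndon theorem it has a
\emph{window}: a finite interval $I\subset\Z$ such that $\Phi(x)_0$ is
determined by $x_I$. Then $\sigma^k\Phi$ has window $I+k$. Only finitely
many block maps have a given window, and two block maps that agree at one
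point of $X$ are equal. If the sets $\Lang_n(X)$ are computable, then we can
decide whether two given block maps are equal.

Let $\Fac(X,Y)$ be the set of block maps that send $X$ into $Y$. These are
onto, since $Y$ is minimal. Let $\Conj(X,Y)$ be the set of injective ones,
and put $\End(X,\sigma)=\Fac(X,X)$ and $\Aut(X,\sigma)=\Conj(X,X)$. Two maps
$\Phi,\Psi\in\Fac(X,Y)$ are \emph{equivalent} if $\Phi=\sigma^k\Psi$ for
some $k\in\Z$. A \emph{class} is a class of this relation.

To \emph{compute} $\Aut(X,\sigma)$ means to produce block maps
$\Phi_1,\ldots,\Phi_N$ such that every automorphism is uniquely of the form
$\sigma^k\Phi_i$, together with their inverses and the multiplication table
$\Phi_i\Phi_j=\sigma^{k(i,j)}\Phi_{l(i,j)}$.

\subsection{Shifts with finitely many classes of endomorphisms}

The following lemma is routine; compare \cite{ST}.

\begin{lemma}\label{lem:group}
Let $X$ be an infinite minimal shift whose sets $\Lang_n(X)$ are computable.
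Suppose that we are given a finite list of endomorphisms that meets every
class in $\End(X,\sigma)$. Then $\End(X,\sigma)=\Aut(X,\sigma)$, and this
group can be computed.
\end{lemma}

\begin{proof}
Let $\Phi\in\End(X,\sigma)$. Two of its powers are equivalent, say
$\Phi^{m+n}=\sigma^k\Phi^n$ with $m\ge1$. Since $\Phi^n$ is onto,
$\Phi^m=\sigma^k$. Such a pair $(m,k)$ can therefore be found by search, and
$\sigma^{-k}\Phi^{m-1}$ is the inverse of $\Phi$. As $\sigma$ has infinite
order, $\Phi=\sigma^j$ is possible only for $j=k/m$, so we can decide whether
$\Phi$ is a power of $\sigma$, and which one. Applying this test to maps
$\Phi\Psi^{-1}$, we remove repeated classes from the list and fill in the
multiplication table.
\end{proof}

\subsection{Shifts with sublinear complexity}

The article \cite{CQY} also contains a bound, its Theorem 2.3, that is
independent of the algorithms. For completeness we include a proof that
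avoids the theorem of Cassaigne used there. The argument is essentially
known \cite{CK,DDMP}, and nothing below depends on it.

Let $\bar X=\{x_{[0,\infty)}:x\in X\}$, with one-sided shift $\bar\sigma$.
For $k\ge2$, let $\bar M_k$ be the number of \emph{branch points of order
$k$}, that is, points of $\bar X$ with exactly $k$ preimages. Two orbits in
$X$ are \emph{right asymptotic} if they contain points that agree on
$[0,\infty)$. Let $M_k$ be the number of right asymptotic classes that
consist of $k$ orbits.

\begin{theorem}
Let $X$ be infinite and minimal, with $\liminf|\Lang_n(X)|/n<\infty$. Then
$\sum\bar M_k$ and $\sum M_k$ are finite and positive,
$|\Aut(\bar X,\bar\sigma)|$ divides every $\bar M_k$, and
$|\Aut(X,\sigma)/\langle\sigma\rangle|$ divides every $M_k$.
\end{theorem}

\begin{proof}
There is a $C$ such that $|\Lang_{n+1}(X)|-|\Lang_n(X)|\le C$ for infinitely
many $n$. For these $n$, at most $C$ words of length $n$ have more than one
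left extension, so there are at most $C$ branch points. Since $X$ is
infinite, such words exist in every length, and compactness gives at least
one branch point. No point of $\bar X$ is eventually periodic, so a backward
path in $\bar X$ meets each branch point at most once. Hence a branch point
has at most $|\A|^C$ extensions to $X$, and they lie in distinct orbits. The
orbits obtained in this way are exactly those that are right asymptotic to
another orbit. This proves the first claim.

The two groups permute, respectively, the branch points of order $k$ and the
right asymptotic classes of size $k$. The first action is free by
minimality. The second is free because, if $\sigma^j\Phi(x)$ agrees with $x$
on a right half-line, then $\sigma^j\Phi=\Id$, as every word of $X$ occurs
in that half-line.
\end{proof}

\section{Constant length substitutions}\label{sec:constant}

\subsection{Background}\label{subsec:background}

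A \emph{substitution of length $r\ge2$} is a map $\theta\colon\A\to\A^r$.
It acts on words and on $\A^\Z$ by concatenation, with
$\theta(x)_{[ri,ri+r)}=\theta(x_i)$, so that
$\theta^n\sigma=\sigma^{r^n}\theta^n$. It is \emph{injective} if it is
injective on letters, in which case so are its powers. It is
\emph{primitive} if, for some $n$, each word $\theta^n(a)$ contains every
letter. The shift $X_\theta$ consists of the sequences all of whose subwords
occur in some $\theta^n(a)$. We use the standard facts that for primitive
$\theta$ the shift $X_\theta$ is minimal, every $\theta^n(a)$ occurs in it,
and $X_{\theta^n}=X_\theta$ for $n\ge1$ \cite[Chapter 5]{Queffelec}.

The union of the sets $\sigma^{-k}\theta^n(X_\theta)$, $0\le k<r^n$, is a
nonempty closed invariant subset of $X_\theta$. Hence
\begin{equation}\label{eq:cut}
\text{for each $x\in X_\theta$ there is a $k$ with $0\le k<r^n$ and }
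\sigma^kx\in\theta^n(X_\theta).
\end{equation}
We do not assume that $k$ is unique. By \eqref{eq:cut}, the words of $X_\theta$ of
length $m\le r^n$ are exactly the subwords of length $m$ of the words
$\theta^n(ab)$ with $ab\in\Lang_2(X_\theta)$. Also, $\Lang_2(X_\theta)$ is
the least set that contains the two-letter subwords of each $\theta(a)$ and,
together with $ab$, those of $\theta(ab)$. So the sets $\Lang_m(X_\theta)$
are computable.

\subsection{Bounding the window of a factor map}\label{subsec:window}

In this subsection and the next, $\theta$ and $\eta$ are primitive
substitutions of the same length $r$, on $\A$ and $\B$ respectively, and
$\eta$ is injective. We write $X=X_\theta$ and $Y=X_\eta$. These shifts are
allowed to be finite.

\begin{definition}
Let $\Phi,\Psi\in\Fac(X,Y)$ and $n\ge1$. We call $\Psi$ an
\emph{$n$-reduction} of $\Phi$ if, for some $k\in\Z$,
\begin{equation}\label{eq:red}
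\sigma^k\Phi\theta^n=\eta^n\Psi .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $\Phi\in\Fac(X,Y)$ and $n\ge1$.
\begin{enumerate}
\item If $\sigma^k\Phi\theta^n(x)=\eta^n(y)$ for some $k\in\Z$, $x\in X$ and
$y\in Y$, then \eqref{eq:red} holds for some $\Psi\in\Fac(X,Y)$ with
$\Psi(x)=y$.
\item The map $\Phi$ has an $n$-reduction with $0\le k<r^n$. If $\Phi$ has
window $[0,r^n]$, then this reduction has window $[0,2]$.
\item If $\Phi$ and $\Phi'$ have equivalent $n$-reductions, then they are
equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The continuous map $\sigma^k\Phi\theta^n$ sends $\sigma^jx$ to
$\eta^n(\sigma^jy)$ for each $j$. The orbit of $x$ is dense, so it sends $X$
into the compact set $\eta^n(Y)$. Since $\eta^n\colon Y\to\eta^n(Y)$ is a
homeomorphism, we can define $\Psi=(\eta^n)^{-1}\sigma^k\Phi\theta^n$. This
map is continuous, commutes with $\sigma$, and sends $x$ to $y$.

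(2) For existence, apply \eqref{eq:cut} to any point of
$\Phi\theta^n(X)\subset Y$, and use (1). If $\Phi$ has window $[0,r^n]$, then
the word $\eta^n(\Psi(x)_0)=(\Phi\theta^nx)_{[k,k+r^n)}$ is determined by
$(\theta^nx)_{[0,3r^n)}$, and so by $x_0x_1x_2$. As $\eta^n$ is injective,
this word determines $\Psi(x)_0$.

(3) Suppose that $\sigma^k\Phi\theta^n=\eta^n\Psi$,
$\sigma^{k'}\Phi'\theta^n=\eta^n\Psi'$ and $\Psi=\sigma^j\Psi'$. Then
$\sigma^k\Phi$ and $\sigma^{jr^n+k'}\Phi'$ agree on $\theta^n(X)$, so they
are equal.
\end{proof}

\begin{proposition}\label{prop:count}
\leavevmode
\begin{enumerate}
\item Every class in $\Fac(X,Y)$ contains a map with window $[0,2]$.
\item Any two $n$-reductions of the same map are equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the number of classes that contain a map with window $[0,2]$.
This number is finite. Suppose that there were $N+1$ pairwise inequivalent
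maps in $\Fac(X,Y)$. After composing them with powers of $\sigma$, we may
assume that they all have window $[0,r^n]$ for some $n\ge1$. By Lemma
\ref{lem:reduce}, they have pairwise inequivalent $n$-reductions with window
$[0,2]$, which contradicts the definition of $N$. So there are only $N$
classes in all, and (1) follows.

Suppose that some map had two inequivalent $n$-reductions. Choose a map from
each of the other $N-1$ classes, and an $n$-reduction of it. By Lemma
\ref{lem:reduce}(3), we would have $N+1$ pairwise inequivalent maps in
$\Fac(X,Y)$, which is impossible.
\end{proof}

\subsection{Computing $\Fac(X_\theta,X_\eta)$}\label{subsec:graph}

\begin{definition}
The finite directed graph $\mathcal G$ has as vertices the block maps
$F\colon X\to\B^\Z$ with window $[0,2]$ such that every two-letter word
occurring in $F(X)$ belongs to $\Lang_2(Y)$. There is an edge from $F$ to
$G$ if $\sigma^kF\theta=\eta G$ for some $0\le k<r$.
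\end{definition}

This graph is computable. A vertex is given by a map $\Lang_3(X)\to\B$, and
the condition on it is checked on $\Lang_4(X)$. Both $\sigma^kF\theta$ and
$\eta G$ intertwine $\sigma$ with $\sigma^r$, so they are equal if and only
if they agree on the coordinates $[0,r)$. These coordinates depend only on
$x_0x_1x_2$, so an edge is checked on $\Lang_3(X)$.

\begin{proposition}\label{prop:graph}
A block map $F\colon X\to\B^\Z$ with window $[0,2]$ belongs to $\Fac(X,Y)$
if and only if it is the initial vertex of an infinite path in $\mathcal G$.
Consequently, one can compute a finite list of factor maps that meets every
class in $\Fac(X,Y)$.
\end{proposition}

\begin{proof}
Each factor map with window $[0,2]$ is a vertex. Since $r\ge2$, Lemma
\ref{lem:reduce}(2) with $n=1$ gives an edge from it to another such factor
map. So an infinite path starts there.

Conversely, let $F=F_0\to F_1\to\cdots$ be a path, with
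$\sigma^{k_n}F_n\theta=\eta F_{n+1}$. If $\sigma^jF\theta^n=\eta^nF_n$, then
\[
\sigma^{j+k_nr^n}F\theta^{n+1}=\eta^n\sigma^{k_n}F_n\theta=\eta^{n+1}F_{n+1}.
\]
By induction, $F(\theta^nx)$ is a shift of $\eta^n(F_nx)$ for every $n$ and
every $x\in X$. The two-letter words of $F_nx$ belong to $\Lang_2(Y)$, so the
words of length $r^n$ in $F(\theta^nx)$ belong to $\Lang_{r^n}(Y)$. By
minimality of $X$, every word of $F(X)$ occurs in $F(\theta^nx)$. As $n$ is
arbitrary, $F(X)\subset Y$.

To compute the list, repeatedly delete from $\mathcal G$ the vertices with no
outgoing edge. The vertices that remain are those at which an infinite path
starts, and they meet every class by Proposition \ref{prop:count}(1).
\end{proof}

\subsection{Computing $\Aut(X_\theta,\sigma)$}

For injective $\theta$, Proposition \ref{prop:graph} and Lemma
\ref{lem:group} already compute the automorphism group. To remove this
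hypothesis we merge letters, as in \cite{BDM}. Proposition
\ref{prop:count}(2) shows that no information is lost.

\begin{lemma}\label{lem:injective}
Given a primitive substitution $\theta$ of length $r$, one can compute an
injective primitive substitution $\eta$ of length $r$ and a letter-to-letter
map $\tau\in\Fac(X_\theta,X_\eta)$. If $X_\theta$ is infinite, then $\tau$
is a conjugacy, and its inverse can be computed.
\end{lemma}

\begin{proof}
The equivalence relations $\theta^n(a)=\theta^n(b)$ on $\A$ grow with $n$, so
we can find an $m\ge1$ for which the $m$-th and the $(m+1)$-st coincide. Let
$\tau\colon\A\to\B$ be the quotient map of this relation. Then
\[
\tau\theta(a)=\tau\theta(b)\iff\theta^{m+1}(a)=\theta^{m+1}(b)
\iff\tau(a)=\tau(b).
\]
Hence $\eta\tau=\tau\theta$ defines an injective substitution $\eta$ on $\B$.
As $\eta^n\tau=\tau\theta^n$ for all $n$, it is primitive, and
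$\tau\in\Fac(X_\theta,X_\eta)$.

Let $X_\theta$ be infinite. Then so is $\theta^m(X_\theta)$, by
\eqref{eq:cut}. Since $\tau(u)$ determines $\theta^m(u)$, the shift $X_\eta$
is infinite too. Suppose that $\tau(x)=\tau(x')$. By \eqref{eq:cut} we can
write $x=\sigma^k\theta^m(u)$ and $x'=\sigma^{k'}\theta^m(u')$ with
$u,u'\in X_\theta$ and $k,k'\in\Z$. Then
\[
\sigma^{k-k'}\eta^m(\tau u)=\eta^m(\tau u').
\]
We apply Section \ref{subsec:window} with both substitutions equal to $\eta$.
By Lemma \ref{lem:reduce}(1), the identity of $X_\eta$ has an $m$-reduction
$\Psi$ with $\Psi(\tau u)=\tau u'$. The identity is also an $m$-reduction of
itself, so $\Psi=\sigma^j$ for some $j$, by Proposition \ref{prop:count}(2).
Thus $\tau(\sigma^ju)=\tau(u')$, which gives
$\theta^m(\sigma^ju)=\theta^m(u')$. It follows that $x'=\sigma^ix$ for some
$i$. Now $\sigma^i\tau(x)=\tau(x)$, and $X_\eta$ has no periodic points, so
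$i=0$. Hence $\tau$ is a conjugacy.

To compute its inverse, search for an $R$ such that $\tau(w)$ determines the
middle letter of $w$ for all $w\in\Lang_{2R+1}(X_\theta)$. The search ends
because $\tau^{-1}$ is a block map.
\end{proof}

\begin{theorem}\label{thm:aut}
There is an algorithm which, given a primitive constant-length substitution
$\theta$ with $X_\theta$ infinite, computes $\Aut(X_\theta,\sigma)$.
\end{theorem}

\begin{proof}
Compute $\eta$, $\tau$ and $\tau^{-1}$ by Lemma \ref{lem:injective}.
Proposition \ref{prop:graph}, with both substitutions equal to $\eta$, gives
a finite list that meets every class in $\End(X_\eta,\sigma)$. Lemma
\ref{lem:group} computes $\Aut(X_\eta,\sigma)$ from this list, and
$\Aut(X_\theta,\sigma)=\tau^{-1}\Aut(X_\eta,\sigma)\,\tau$.
\end{proof}

\begin{example}
Let $\theta=\eta$ be Dekking's substitution $a\mapsto aba$, $b\mapsto cba$,
$c\mapsto ccb$, which is studied in \cite[Example 3.23]{CQY}. Its two-letter
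words are $aa,ab,ac,ba,bc,cb,cc$. Define $F(x)_0=f(x_0x_1)$ by
\[
f(cb)=f(cc)=a,\qquad f(ab)=f(ac)=f(bc)=b,\qquad f(aa)=f(ba)=c.
\]
The word $ca$ cannot occur in an image under $F$, and $bb$ could only come
from $abc$, which does not occur in $X_\theta$. So $F$ is a vertex of
$\mathcal G$. A check of the seven two-letter words gives
$\sigma F\theta=\theta F$. Thus there is a loop at $F$, and $F$ is an
automorphism. It satisfies $F^2=\sigma$.
\end{example}

\subsection{Computing $\Conj(X_\theta,X_{\theta'})$}\label{subsec:conj}

It remains to compare substitutions of different lengths. The following
form of Cobham's theorem is known; see \cite{CDL,DL}. As in \cite{Krebs}, we
obtain a short period from two nearly equal powers of the lengths.

\begin{lemma}\label{lem:cobham}
Let $\theta$ and $\eta$ be primitive substitutions of lengths $r$ and $s$, on
$\A$ and $\B$, with $X_\eta$ infinite. If $\Fac(X_\theta,X_\eta)$ is
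nonempty, then $r^n=s^m$ for some $m,n\ge1$.
\end{lemma}

\begin{proof}
Let $\Phi\in\Fac(X_\theta,X_\eta)$ have window $[0,R]$. By minimality, there
is a $C$ such that each word of $\Lang_C(X_\eta)$ contains all the words of
$\Lang_2(X_\eta)$. Put $D=C+3$ and $K=(|\A||\B|)^D$. If the conclusion fails,
then $\log r/\log s$ is irrational, so there are powers $P=r^n\ge R$ and
$Q=s^m$ with $0<P-Q<Q/K$.

Fix $x\in X_\theta$, and use \eqref{eq:cut} to write
$z=\sigma^k\Phi\theta^n(x)=\eta^m(y)$ with $0\le k<Q$ and $y\in X_\eta$. By
the pigeonhole principle, there are $0\le i<i+h\le K$ such that $x$ has the
same word of length $D$ at positions $i$ and $i+h$, and so does $y$. Since
$k+R<2P$, the two expressions for $z$ give
\begin{align*}
z_t&=z_{t+hP}&&\text{for } iP\le t<(i+D-2)P,\\
z_t&=z_{t+hQ}&&\text{for } iQ\le t<(i+D)Q.
\end{align*}
Put $d=h(P-Q)$, and note that $0<d<Q$ and $iP<(i+1)Q$. For
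$(i+1)Q\le t<(i+1+C)Q$, the first line applies to $t$ and the second to
$t+d$, so
\[
z_t=z_{t+hP}=z_{(t+d)+hQ}=z_{t+d}.
\]
Thus the word $\eta^m(y_{[i+1,i+1+C)})$ has period $d$. By the choice of $C$,
it contains every word of $\Lang_Q(X_\eta)$. As $d<Q$, every point of
$X_\eta$ has period $d$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:conj}
There is an algorithm which, given primitive constant-length substitutions
$\theta$ and $\theta'$ with $X_\theta$ infinite, decides whether $X_\theta$
and $X_{\theta'}$ are conjugate. If they are, it produces a conjugacy
$\Gamma$, and so determines
$\Conj(X_\theta,X_{\theta'})=\Gamma\circ\Aut(X_\theta,\sigma)$.
\end{theorem}

\begin{proof}
The prime factorizations of the two lengths tell us whether they have a
common power. If they do not, then $X_\theta$ is not a factor of
$X_{\theta'}$, by Lemma \ref{lem:cobham}. Otherwise we replace $\theta$ and
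$\theta'$ by powers of equal length. Lemma \ref{lem:injective} gives factor
maps $\tau\colon X_\theta\to Y$ and $\tau'\colon X_{\theta'}\to Y'$ onto the
shifts of injective substitutions, and $\tau$ is a conjugacy. By Proposition
\ref{prop:graph}, we can decide whether $\Fac(Y,Y')$ and $\Fac(Y',Y)$ are
both nonempty. We claim that this holds if and only if $X_\theta$ and
$X_{\theta'}$ are conjugate.

If they are conjugate, then $X_{\theta'}$ is infinite, so $\tau'$ is a
conjugacy and both sets are nonempty. Conversely, suppose that the algorithm
finds $\Phi\in\Fac(Y,Y')$ and $\Psi\in\Fac(Y',Y)$. Then $Y'$ maps onto the
infinite shift $Y$, so $X_{\theta'}$ is infinite, and $\tau'$ is a conjugacy
with a computable inverse. By Proposition \ref{prop:graph} and Lemma
\ref{lem:group}, the endomorphism $\Psi\Phi$ of $Y$ is injective, and hence
so is $\Phi$. We take $\Gamma=\tau'^{-1}\Phi\tau$, and compute
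$\Aut(X_\theta,\sigma)$ by Theorem \ref{thm:aut}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM}
F.~Blanchard, F.~Durand, and A.~Maass.
Constant-length substitutions and countable scrambled sets.
{\em Nonlinearity}, 17:817--833, 2004.

\bibitem{BKY}
A.~Bustos-Gajardo, J.~Kellendonk, and R.~Yassawi.
Almost automorphic and bijective factors of substitution shifts.
arXiv:2307.01787.

\bibitem{CL}
C.~Cabezas and J.~Leroy.
Decidability of the isomorphism problem between multidimensional
substitutive subshifts. arXiv:2403.11357.

\bibitem{CDK}
E.~M. Coven, F.~M. Dekking, and M.~S. Keane.
Topological conjugacy of constant length substitution dynamical systems.
{\em Indag. Math. (N.S.)}, 28(1):91--107, 2017.

\bibitem{CDKL}
E.~M. Coven, A.~Dykstra, M.~Keane, and M.~LeMasurier.
Topological conjugacy to given constant length substitution minimal systems.
{\em Indag. Math. (N.S.)}, 25(4):646--651, 2014.

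\bibitem{CDL}
E.~M. Coven, A.~Dykstra, and M.~LeMasurier.
A short proof of a theorem of Cobham on substitutions.
{\em Rocky Mountain J. Math.}, 44(1):19--22, 2014.

\bibitem{CQY}
E.~M. Coven, A.~Quas, and R.~Yassawi.
Computing automorphism groups of shifts using atypical equivalence classes.
{\em Discrete Anal.}, Paper No.~3, 2016.

\bibitem{CK}
V.~Cyr and B.~Kra.
The automorphism group of a shift of linear growth: beyond transitivity.
{\em Forum Math. Sigma}, 3:e5, 2015.

\bibitem{DDMP}
S.~Donoso, F.~Durand, A.~Maass, and S.~Petite.
On automorphism groups of low complexity subshifts.
{\em Ergodic Theory Dynam. Systems}, 36(1):64--95, 2016.

\bibitem{DL}
F.~Durand and J.~Leroy.
Decidability of isomorphism and factorization between minimal substitution
subshifts. {\em Discrete Anal.}, Paper No.~7, 2022.

\bibitem{Fagnot}
I.~Fagnot.
Sur les facteurs des mots automatiques.
{\em Theoret. Comput. Sci.}, 172:67--89, 1997.

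\bibitem{HP}
B.~Host and F.~Parreau.
Homomorphismes entre syst\`emes dynamiques d\'efinis par substitutions.
{\em Ergodic Theory Dynam. Systems}, 9(3):469--477, 1989.

\bibitem{Krebs}
T.~J.~P. Krebs.
A more reasonable proof of Cobham's theorem. arXiv:1801.06704.

\bibitem{Mosse}
B.~Moss\'e.
Puissances de mots et reconnaissabilit\'e des points fixes d'une
substitution. {\em Theoret. Comput. Sci.}, 99(2):327--334, 1992.

\bibitem{Queffelec}
M.~Queff\'elec.
{\em Substitution Dynamical Systems---Spectral Analysis}, volume 1294 of
{\em Lecture Notes in Mathematics}. Springer, second edition, 2010.

\bibitem{ST}
V.~Salo and I.~T\"orm\"a.
Block maps between primitive uniform and Pisot substitutions.
{\em Ergodic Theory Dynam. Systems}, 35(7):2292--2310, 2015.

\end{thebibliography}

\end{document}
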